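\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stahl's theorem for homogeneous Pad\'e approximants in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diagonal homogeneous Pad\'e approximants to an algebraic function of $d\ge2$ complex variables, and ask whether Stahl's theorem on convergence in capacity carries over from one variable. We prove that the approximants converge, at the geometric rate predicted by Stahl's theory, at every point of the extremal domain outside a set of Hausdorff dimension at most $2d-2$. Convergence in capacity, however, fails in general. For $((1-z_1)(1-z_2))^{1/3}$, and for the square root of almost every polynomial of degree at least three, every subsequence of the approximants is unbounded on a non-pluripolar part of every open set. The proofs use potential theory and the Riemann surface of the minimal capacity problem. The obstruction to convergence is the Levi form of the Green function.
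\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Diagonal Pad\'e approximants are the classical way to continue a power series beyond its disk of convergence. They may have spurious poles, and so the general convergence theorems allow an exceptional set of small capacity.

In one variable there are two such theorems. The theorem of Nuttall and Pommerenke \cite{Nu70,Po} covers single-valued functions whose singularities form a set of capacity zero. The theorem of Stahl \cite{St85,St97} covers functions with branch points. It says that the approximants converge in capacity outside a system of cuts of minimal capacity, at a rate given by the Green function. For algebraic functions with branch points in generic position, Aptekarev and Yattselev \cite{AY} obtained strong asymptotics by Riemann--Hilbert analysis.

The first theorem has long been available in several variables. Gonchar \cite{Go} proved convergence in measure of a multivariate Pad\'e scheme for meromorphic functions, and Bloom \cite{Bl} improved this to convergence in the capacity of Bedford and Taylor \cite{BT}. Cuyt, Driver and Lubinsky \cite{CDL} proved Nuttall--Pommerenke theorems for the homogeneous Pad\'e approximants of Cuyt \cite{Cu84,Cu99}. These are the approximants that restrict to the ordinary ones on complex lines through the origin. We are not aware of a counterpart of Stahl's theorem in several variables.

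In this paper we decide whether Stahl's theorem holds for the homogeneous approximants of algebraic functions. The domain and the rate of convergence carry over, but convergence in capacity does not. The simplest counterexample is
\begin{equation}\label{example}
 f(z_1,z_2)=\big((1-z_1)(1-z_2)\big)^{1/3}.
\end{equation}

\subsection{Homogeneous Pad\'e approximants}

Throughout the paper $d\ge2$, and $f$ is holomorphic near $0\in\C^d$, algebraic, and not rational.

\begin{definition}
Let $P_n$ and $Q_n\not\equiv0$ be polynomials on $\C^d$ whose monomials all have total degree between $n^2$ and $n^2+n$, and such that
\[
 Q_n(z)f(z)-P_n(z)=O\big(|z|^{n^2+2n+1}\big)\qquad\text{as } z\to0 .
\]
Then $R_n=P_n/Q_n$ is the $n$th diagonal \emph{homogeneous Pad\'e approximant} of $f$.
\end{definition}

Such polynomials exist and their quotient is unique, see \cite{Cu84,Cu99}. We fix one pair for each $n$. For $z\in\C^d$ we put
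\begin{equation}\label{slice}
 F_z(w)=f(z/w),\qquad q_n(w)=w^{n^2+n}Q_n(z/w),\qquad p_n(w)=w^{n^2+n}P_n(z/w).
\end{equation}
Then $F_z$ is holomorphic at $w=\infty$, and $p_n,q_n$ are polynomials of degree at most $n$ with
\begin{equation}\label{pade}
 q_n(w)F_z(w)-p_n(w)=O(w^{-n-1})\qquad\text{as } w\to\infty .
\end{equation}
So if $Q_n(z)\neq0$, then $R_n(z)$ is the value at $w=1$ of the ordinary Pad\'e approximant of $F_z$.

\subsection{The extremal domain}

Let $\Phi(z,f(z))=0$ be the irreducible equation of $f$. Fix a square-free polynomial $H(z)$ that vanishes wherever the leading coefficient or the discriminant of $\Phi(z,\cdot)$ does. The polynomial $w^{1+\deg H}H(z/w)$ is homogeneous and square-free in $(z,w)$. Hence there is a proper algebraic cone $Z\subset\C^d$ such that, for $z\notin Z$, its zeros in $w$ are simple and constant in number. We call them $a_0(z)=0,a_1(z),a_2(z),\dots$, and put
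\[
 A_z(w)=\prod_j\,(w-a_j(z)).
\]
The $a_j$ are locally holomorphic in $z$. Away from these points the branches of $F_z$ are holomorphic and take pairwise different values. We check in Lemma~\ref{lem:cont} that $F_z$ is not rational for $z\notin Z$.

\begin{definition}
A compact set $K\subset\C$ is \emph{admissible} for $F_z$ if $\overline\C\setminus K$ is connected and $F_z$ has a meromorphic continuation to it. The \emph{minimal capacity problem} is to find an admissible set of least logarithmic capacity.
\end{definition}

We use the following solution of this problem, due to Stahl \cite{St85,St12}; see also \cite{AY}.

\begin{theorem}[Stahl]\label{thm:stahl}
Let $z\notin Z$.
\begin{enumerate}
\item[\rm(a)] There is an admissible set $S_z$ of least capacity that is contained in every admissible set of the same capacity. It lies in the convex hull of the points $a_j(z)$.
\item[\rm(b)] The Cauchy transform $C_z(w)=\int (w-x)^{-1}d\mu_z(x)$ of the equilibrium measure $\mu_z$ of $S_z$ satisfies $C_z^2=V_z/A_z$, with $V_z$ a monic polynomial of degree $\deg A_z-2$.
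\item[\rm(c)] $S_z$ is a finite union of analytic arcs, which are closures of trajectories of the quadratic differential $-(V_z/A_z)\,dw^2$. The boundary values of $F_z$ on the two sides of an arc belong to different branches.
\end{enumerate}
\end{theorem}

The Green function
\[
 g_z(w)=\int\log|w-x|\,d\mu_z(x)-\log\capa S_z
\]
is continuous on $\C$, zero on $S_z$, and positive elsewhere. We define
\[
 G(z)=g_z(1),\qquad \Omega=\{z\in\C^d\setminus Z:\ H(z)\ne0,\ G(z)>0\}.
\]
For $t\ne0$ we have
\begin{equation}\label{scaling}
 S_{tz}=tS_z,\qquad G(tz)=g_z(1/t),\qquad C_{z/t}(1)=t\,C_z(t).
\end{equation}
By Lemma~\ref{lem:cont} the set $\Omega$ is open, its complement has Lebesgue measure zero, and $f(z)=F_z(1)$ defines a holomorphic branch of $f$ on $\Omega$. We call $\Omega$ the \emph{extremal domain}. We denote by $\Omega_0$ the largest open subset of $\Omega$ on which $G$ is pluriharmonic.

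\subsection{Main results}

The first result gives pointwise convergence of the whole sequence, with the exact rate.

\begin{theorem}\label{thm:conv}
There is a set $X\subset\C^d$ of Hausdorff dimension at most $2d-2$ such that, for every $z\in\Omega\setminus X$,
\begin{equation}\label{rate}
 \log|f(z)-R_n(z)|=-2nG(z)+O\big(n^{11/12}\big)\qquad\text{as } n\to\infty .
\end{equation}
The implied constant depends on $z$.
\end{theorem}

Thus the exceptional set has at most the dimension of a complex hypersurface. The second result shows that it is nevertheless large in the sense of pluripotential theory.

Recall that a set is \emph{pluripolar} if it lies in $\{u=-\infty\}$ for some plurisubharmonic $u\not\equiv-\infty$ on $\C^d$. A sequence $R_n$ converges to $f$ \emph{in capacity} on an open set $U$ if, for all balls $B'\Subset B\Subset U$ and all $\varepsilon>0$, the outer Bedford--Taylor capacity of $\{z\in B':|f-R_n|>\varepsilon\}$ relative to $B$ tends to zero. We only use that this capacity is countably subadditive and that its null sets are pluripolar \cite{BT}.

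\begin{theorem}\label{thm:div}
Let $U\subset\Omega\setminus\Omega_0$ be open and non-empty, and let $\mathcal N\subset\mathbb N$ be infinite. Then the set
\[
 E=\Big\{z\in U:\ Q_n(z)\neq0\text{ for all } n,\quad \limsup_{n\in\mathcal N}|R_n(z)|=\infty\Big\}
\]
is not pluripolar, and its Hausdorff dimension equals $2d-2$. In particular, no subsequence of $(R_n)$ converges to $f$ in capacity on $U$.
\end{theorem}

The third result gives functions for which this happens on every open set.

\begin{theorem}\label{thm:ex}
The set $\Omega_0$ is empty in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $d=2$ and $f(z)=(1-z_1)^\alpha(1-z_2)^\beta$, where $\alpha,\beta,\alpha+\beta\in\mathbb Q\setminus\mathbb Z$.
\item[\rm(b)] $f=D^\alpha$, where $\alpha\in\mathbb Q\setminus\mathbb Z$ and $N\ge3$ are fixed, for Lebesgue almost every polynomial $D$ on $\C^d$ of degree $N$ with $D(0)=1$.
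\end{enumerate}
\end{theorem}

\begin{remark}
Convergence in Lebesgue measure on compact subsets of $\Omega$ already follows from Stahl's theorem on each line and Fubini's theorem. That argument gives neither pointwise convergence nor the dimension of $X$. On lines where $S_z$ is in generic position, the asymptotics of \cite{AY} are much more precise than our Proposition~\ref{prop:line}. The remaining lines can fill a set of dimension $2d-1$, so we need an estimate without any genericity assumption.
\end{remark}

\begin{remark}
The Baker--Gammel--Wills conjecture predicted a uniformly convergent subsequence of Pad\'e approximants in one variable. It was disproved by Lubinsky \cite{Lu}, and for algebraic functions by Buslaev \cite{Bu}. The approximants of Buslaev's function still converge in capacity. For \eqref{example} no subsequence converges in capacity on any open set.
\end{remark}

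\begin{remark}
The set $\Omega_0$ need not be empty. For $f=((1-z_1)/(1-z_2))^\alpha$ the set $S_z$ is the segment $[z_1,z_2]$, and $\Omega_0=\Omega$. We do not decide whether convergence in capacity always holds on $\Omega_0$. Our results also say nothing about other multivariate Pad\'e schemes.
\end{remark}

\subsection{Overview of the rest of the paper}

Two tools are prepared in Sections~\ref{sec:surface} and~\ref{sec:lemma}. The first is the Riemann surface of the minimal capacity problem. With it we show that $G$ is real analytic on a dense open set, and that there $-G$ can be plurisubharmonic only if it is pluriharmonic. The second is a lemma in one variable. It says that meromorphic functions which tend to zero almost everywhere at a strictly subharmonic exponential rate are unbounded on a non-polar set.

Section~\ref{sec:line} contains the asymptotic analysis on a single line through the origin. The three theorems are proved in Section~\ref{sec:proofs}.

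\section{First tool: minimal capacity problem and Riemann surface}\label{sec:surface}

\subsection{Continuity of the solution}

The roots of $\Phi(z/w,\cdot)$ form an unramified covering of $\{(z,w):z\notin Z,\ A_z(w)\neq0\}$. Consider a loop in $\C$ that is based near $\infty$ and avoids the zeros of $A_z$. For all $z'$ near $z$, continuation along this loop leaves $F_{z'}$ unchanged if and only if it leaves $F_z$ unchanged. We use this three times in the next proof.

\begin{lemma}\label{lem:cont}
For $z\notin Z$ the function $F_z$ is not rational. The coefficients of $V_z$ are continuous in $z\notin Z$, and $g_z(w)$ is continuous in $(z,w)$. The set $\Omega$ is open, its complement has measure zero, and $z\mapsto F_z(1)$ is holomorphic on $\Omega$.
\end{lemma}

\begin{proof}
Rationality of $F_z$ is tested on finitely many loops, so it is a locally constant property on the connected set $\C^d\setminus Z$. Suppose it holds. Then for some $n$ the degree of $F_z$ is at most $n$ for all $z$ in a set of positive measure near $0$. Almost everywhere on this set $f=R_n$. So $f$ is rational, contrary to assumption.

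Let $z_k\to z\notin Z$, and write $S_k,\mu_k,g_k,V_k,A_k$ for the objects at $z_k$. The sets $S_k$ are uniformly bounded, so the polynomials $V_k=A_kC_{z_k}^2$ are uniformly bounded on a large circle. Off $S_k$ we have $|\nabla g_k|=|V_k/A_k|^{1/2}$, and the zeros of $A_k$ stay apart. Hence
\begin{equation}\label{holder}
 |g_k(w)-g_k(w')|=O\big(|w-w'|^{1/2}\big)
\end{equation}
on bounded sets, uniformly in $k$.

Pass to a subsequence such that $S_k\to K$ in the Hausdorff metric, $\mu_k\to\mu$ weakly, and $g_k$ converges locally uniformly. Then $\capa S_k$ has a limit $c>0$, and the limit of $g_k$ is $\int\log|w-x|\,d\mu(x)-\log c$. This function vanishes on $K$, and $K$ carries $\mu$. So $\mu$ is the equilibrium measure of $K$, and $c=\capa K$. The same is true for the set $\widehat K$ obtained by filling the holes of $K$.

A loop that avoids $\widehat K$ and the zeros of $A_z$ also avoids $S_k$ for large $k$. It therefore leaves $F_z$ unchanged, and so $\widehat K$ is admissible for $F_z$. In the other direction, add to $S_z$ the closed disks of radius $\varepsilon$ about the $a_j(z)$, and fill the holes. The resulting set is admissible for $F_{z_k}$ when $k$ is large, and its capacity tends to $\capa S_z$ as $\varepsilon\to0$. Hence $c\le\capa S_z$.

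By Theorem~\ref{thm:stahl}(a) we get $c=\capa S_z$ and $S_z\subset\widehat K$, so that $\mu=\mu_z$. The limit does not depend on the subsequence, which proves the continuity statements.

It follows that $\Omega$ is open. For $z\in\Omega$, a path from $\infty$ to $1$ that avoids $S_z$ and the $a_j(z)$ has the same property for nearby $z$. So $F_z(1)$ is holomorphic. Finally, by \eqref{scaling} the complement of $\Omega$ meets every line $\C z$ with $z\notin Z$ in a set of area zero.
\end{proof}

\subsection{Riemann surface}

Write
\begin{equation}\label{factor}
 \frac{V_z(w)}{A_z(w)}=\prod_b\,(w-b)^{k_b},\qquad k_b\ge-1,\qquad\sum_bk_b=-2,
\end{equation}
where $b$ runs through the distinct zeros of $A_zV_z$. Those $b$ that are not among the $a_j$ will be called \emph{free zeros}; they have $k_b\ge1$. Those with $k_b=-1$ will be called \emph{poles}. There are at least two poles. They are among the $a_j$, and they lie on $S_z$.

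Let $\mathcal R_z$ be the compact two-sheeted Riemann surface of $y^2=V_z(w)/A_z(w)$. Over $\C\setminus S_z$ we define $\widehat g=g_z$ on the sheet $y=C_z$ and $\widehat g=-g_z$ on the sheet $y=-C_z$. Over $S_z$ we put $\widehat g=0$. Then $\widehat g$ is continuous and $d\widehat g=\re(y\,dw)$ off a finite union of arcs. So $\widehat g$ is a single-valued harmonic primitive of $\re(y\,dw)$ on the part of $\mathcal R_z$ over $\C$. In particular,
\begin{equation}\label{periods}
 \re\oint_\Gamma y\,dw=0\quad\text{for every cycle }\Gamma,
 \qquad\qquad G(z)=\re\int_a^1y\,dw .
\end{equation}
In the second formula $z\in\Omega$, the point $a$ is any pole, and the path ends on the sheet $y=C_z$.

If there are exactly two poles $a,a'$, then $y^{-2}=(w-a)(w-a')$ by \eqref{factor}. In that case $S_z$, which is the projection of $\{\widehat g=0\}$, is the segment $[a,a']$.

\subsection{Dependence on the line}

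The number of distinct zeros of $A_zV_z$ is bounded and lower semicontinuous in $z$, so it is locally constant on a dense open set. Let $\Omega'$ be the set of $z\in\Omega$ at which this number is locally constant and $V_z(1)\ne0$. By \eqref{scaling} the last condition excludes only finitely many points on each line through $0$. So $\Omega'$ is open and dense in $\Omega$.

Near a point of $\Omega'$ the points $b$ in \eqref{factor} are continuous functions of $z$, and the exponents $k_b$ are constant. We put
\[
 B_z(w)=\prod_{k_b\text{ even}}(w-b)^{k_b/2}.
\]
The variation of periods in the next proof is a standard device for differentials with imaginary periods, see \cite{GS,GK}.

\begin{proposition}\label{prop:levi}
\begin{enumerate}
\item[\rm(a)] $G$ is real analytic on $\Omega'$.
\item[\rm(b)] If $-G$ is plurisubharmonic near a point of $\Omega'$, then that point lies in $\Omega_0$.
\item[\rm(c)] Let $z\in\Omega'\cap\Omega_0$ and $\xi\in\C^d$. Then there is a polynomial $Y$ with
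\begin{equation}\label{velocity}
 \deg Y\le 1+\deg B_z,\qquad \partial_\xi a=\frac{Y(a)}{B_z(a)}\quad\text{for every pole } a .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix cycles that generate the homology of $\mathcal R_z$. With the exponents $k_b$ fixed, the integrals of $y\,dw$ in \eqref{periods} are holomorphic functions of the positions $b$. If these move with velocities $\dot b$, the variation of $y\,dw$ is
\begin{equation}\label{variation}
 \omega=-\sum_b\frac{k_b\,\dot b}{2}\,\frac{y\,dw}{w-b}.
\end{equation}
Suppose that only the free zeros move. Near a free zero $\omega=O((w-b)^{k_b/2-1})\,dw$ with $k_b\ge1$. Near an $a_j$ it is $O((w-a_j)^{-1/2})\,dw$, and at infinity it is $O(w^{-2})\,dw$. So $\omega$ is a holomorphic differential on $\mathcal R_z$. If all its periods are imaginary, then $\omega=0$, and so all $\dot b$ vanish.

Thus the real parts of the periods, as functions of the free zeros, have an injective real differential. We apply the implicit function theorem to a square subsystem of the equations $\re\oint y\,dw=0$. It shows that the free zeros, being continuous in $z$, are real analytic in $z$. By \eqref{periods} so is $G$.

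(b) Let $L(\xi,\eta)=\sum_{i,j}\partial_i\bar\partial_jG(z)\,\xi_i\bar\eta_j$ be the Levi form at a point $z$ near the given one. By \eqref{scaling} the function $t\mapsto G(tz)$ is harmonic near $t=1$, so $L(z,z)=0$. Since $L$ is semidefinite, the Cauchy--Schwarz inequality gives $L(z,\eta)=0$ for all $\eta$. This says that
\[
 \sum_iz_i\,\partial_iG(z)=-\tfrac12\,C_z(1)
\]
is holomorphic in $z$. By \eqref{scaling}, $C_z(w)$ is then holomorphic in $z$ for every $w$ near $1$. Hence the coefficients of $V_z=A_zC_z^2$ are holomorphic. So are the free zeros, because their multiplicities are constant. Now \eqref{periods} expresses $G$ as the real part of a holomorphic function.

(c) By the proof of (b), all points $b$ are holomorphic near $z$. The periods of $y\,dw$ are then holomorphic and purely imaginary, and hence constant. Take $\dot b=\partial_\xi b$ in \eqref{variation}. The differential $\omega$ is odd under the interchange of sheets. Its only singularities are at branch points of $\mathcal R_z$, so it has no residues, and its periods vanish. Therefore $\omega=d\Theta$ with $\Theta$ meromorphic and odd. The quotient $W=-\Theta/y$ is a rational function of $w$.

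If $k_b$ is odd, use the coordinate $s=(w-b)^{1/2}$. Then $y=cs^{k_b}(1+O(s^2))$ with $c\neq0$, and $\omega=(-k_b\dot b\,c+O(s^2))s^{k_b-1}ds$. Since $\Theta$ is odd in $s$, we get $\Theta=(-\dot b\,c+O(s^2))s^{k_b}$. So $W$ is regular at $b$, and $W(b)=\dot b$.

At all other points $\Theta$ is finite. Hence $W$ has a pole of order at most $k_b/2$ at each $b$ with $k_b$ even, it has no other finite poles, and $W=O(w)$ at infinity. So $Y=WB_z$ satisfies \eqref{velocity}.
\end{proof}

\section{Second tool: a divergence lemma}\label{sec:lemma}

Let $\mathbb D\subset\C$ be a disk. The condenser capacity of an open set $O\Subset\mathbb D$ is
\[
 \Capa(O)=\min\Big\{\int|\nabla h|^2:\ h\in W^{1,2}_0(\mathbb D),\ h=-1\text{ a.e. on } O\Big\}.
\]
We need the following classical facts, see for example \cite{HKM}. The minimizer $h$ is subharmonic, with $-1\le h\le0$ and $h=-1$ on $O$. It satisfies $\int\nabla h\cdot\nabla\eta=0$ for every $\eta\in W_0^{1,2}(\mathbb D)$ that vanishes a.e.\ on $O$. The capacity is continuous along increasing sequences of open sets. Its extension to compact sets is continuous along decreasing sequences, and it vanishes on polar sets.

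\begin{lemma}\label{lem:div}
Let $\gamma\in C^2(\mathbb D)$ satisfy $\gamma>0$ and $\Delta\gamma>0$. Let $e_n$, $n\in\mathcal N$, be meromorphic functions on $\mathbb D$ such that
\[
 \frac1n\log|e_n|\to-\gamma\qquad\text{almost everywhere, as } n\to\infty\text{ in }\mathcal N .
\]
Then the set where $\limsup_{n\in\mathcal N}|e_n|=\infty$ is not polar.
\end{lemma}

\begin{proof}
For $m\ge1$ let $O_m$ be the open set where $|e_n|>m$ for at least one $n\in\mathcal N$ with $n\ge m$. We first prove that
\begin{equation}\label{full}
 \Capa(O\cap O_m)=\Capa(O)\qquad\text{for every open } O\Subset\mathbb D .
\end{equation}

Let $h$ be the minimizer for $O\cap O_m$, and let $M>0$. For $n\in\mathcal N$ with $n\ge m$ we define on $O$
\[
 \psi_n=\begin{cases}
 \max\Big(M(1+h)+\dfrac1n\log\dfrac{|e_n|}{m+1},\ 0\Big)&\text{where }|e_n|<m+1,\\[2mm]
 0&\text{where }|e_n|>m .
 \end{cases}
\]
The two open sets cover $O$. On their intersection $h=-1$, so the two formulas agree. Hence $\psi_n$ is subharmonic on $O$, and $0\le\psi_n\le M$. Because $\gamma>0$, we have almost everywhere
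\[
 \psi_n\to\psi=\max\big(M(1+h)-\gamma,\ 0\big).
\]
By dominated convergence, $\Delta\psi\ge0$ on $O$ as a distribution. Also $\psi\in W^{1,2}(O)$, and $\psi=0$ on $O\cap O_m$.

Take $\chi\in C_c^\infty(O)$ with $\chi\ge0$, and put $\eta=\chi\psi$. Almost everywhere, $\nabla\eta=0$ on $\{\psi=0\}$ and $\nabla\psi=M\nabla h-\nabla\gamma$ on $\{\psi>0\}$. Since $\eta\ge0$ and $\eta$ vanishes on $O\cap O_m$, we find
\[
 0\ge\int\nabla\psi\cdot\nabla\eta
 =M\int\nabla h\cdot\nabla\eta-\int\nabla\gamma\cdot\nabla\eta
 =\int\eta\,\Delta\gamma .
\]
As $\Delta\gamma>0$, this forces $\eta=0$. So $M(1+h)\le\gamma$ a.e.\ on $O$. Letting $M\to\infty$ we get $h=-1$ a.e.\ on $O$, and \eqref{full} follows.

Now start from a disk $U_0\Subset\mathbb D$. By \eqref{full} we can choose successively open sets $U_m\Subset U_{m-1}\cap O_m$ with
\[
 \Capa(U_m)\ge\Capa(U_{m-1})-2^{-m-1}\Capa(U_0).
\]
The compact set $\bigcap_m\overline{U_m}$ has capacity at least $\frac12\Capa(U_0)$, and it lies in every $O_m$.
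\end{proof}

\section{Asymptotic analysis on a line}\label{sec:line}

\subsection{Statement}

In this section $z\notin Z$ is fixed, and we drop it from the notation. Let $q_n\not\equiv0$ and $p_n$ be any polynomials of degree at most $n$ that satisfy \eqref{pade}. On $\C\setminus S$ put $r_n=q_nF-p_n$, and
\[
 u_{1,n}=\log|q_n|-ng,\qquad u_{2,n}=\log|r_n|+ng,\qquad u_n=\max(u_{1,n},u_{2,n}).
\]
These functions are subharmonic on the connected set $\mathcal D=\C\setminus(S\cup\{A=0\})$. They are bounded above near $\infty$, and so they are subharmonic there too. Let $c_n$ be the mean of $u_n$ over the Riemann sphere.

\begin{proposition}\label{prop:line}
For $i=1,2$ the sequence $n^{-5/6}(u_{i,n}-c_n)$ is bounded in $L^1_{\rm loc}(\mathcal D)$.
\end{proposition}

This is a quantitative form of Stahl's theorem. The idea of treating $q_n$ and $r_n$ as one function on two sheets goes back to Nuttall \cite{Nu84}; see \cite{Su} for a proof of Stahl's theorem along such lines for a generic class of algebraic functions.

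\subsection{Local models}

Let $\Sigma$ be the set of zeros of $AV$, and let $\delta>0$ be small. We compare $u_n$ with a subharmonic function on each disk of radius $c\delta$ in a fixed bounded region, where $c>0$ is a small constant. No constant below depends on $n$ or $\delta$.

\subsubsection*{Disks at distance at least $\delta$ from $\Sigma$}
If the disk does not meet $S$, then $u_n$ is itself subharmonic on it. Suppose it meets $S$. The trajectories that leave a point of $\Sigma$ do so in distinct directions. So if $c$ is small, the disk lies in a disk $B$ at distance at least $\delta/2$ from $\Sigma$, which $S$ divides into two parts $B_+$ and $B_-$.

Lifting $B$ to $\mathcal R$ and using $\widehat g$, we find a holomorphic $\varphi$ on $B$ with $\re\varphi=\pm g$ on $B_\pm$. Let $F_\pm$ be the continuation of $F$ from $B_\pm$ to $B$, and put $\rho=F_+-F_-$. By Theorem~\ref{thm:stahl}(c) this is a difference of two distinct branches of an algebraic function. Hence $\log|\rho|=O(\log(1/\delta))$ on $B$.

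The functions
\[
 s_n^\pm=(q_nF_\pm-p_n)\,e^{\pm n\varphi}
\]
are holomorphic on $B$, and
\begin{equation}\label{cross}
 |s_n^\pm|=|r_n|e^{ng}\quad\text{on } B_\pm,\qquad
 |s_n^\pm|=|r_n\pm\rho q_n|\,e^{-ng}\quad\text{on } B_\mp .
\end{equation}
Since $g\ge0$, the triangle inequality gives
\begin{equation}\label{model}
 u_n=\log\max\big(|s_n^+|,|s_n^-|\big)+O(\log(1/\delta))\qquad\text{on } B\setminus S .
\end{equation}
The first term on the right is subharmonic on $B$.

\subsubsection*{Disks within distance $\delta$ of a point $b\in\Sigma$}
If $b\notin S$, then $u_n+k\log|w-b|$ is subharmonic on the disk, where $k\geq0$ is the order of the pole of $F$ at $b$. If $b\in S$, then $g=O(\delta^{1/2})$ on the disk by \eqref{holder}, and
\[
 \big|u_n-\log\max(|p_n|,|q_n|)\big|\le ng+\log(1+|F|).
\]
Here $|F|$ is bounded by a power of $1/|w-b|$. In both cases $u_n$ differs from a subharmonic function by an error whose mean absolute value over the disk is $O(n\delta^{1/2}+\log(1/\delta))$.

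\subsection{Global estimate}

Let $\eta\ge0$ be smooth on the sphere. Take a partition of unity that consists of one fixed function supported near $\infty$, and of $O(\delta^{-2})$ functions $\chi_j$ supported in disks of radius $c\delta$, with bounded overlap and $\|\chi_j\|_{C^2}=O(\delta^{-2})$. Only $O(1)$ of the disks are within distance $\delta$ of $\Sigma$.

A subharmonic function has a non-negative integral against $\Delta(\chi_j\eta)$. Replacing $u_n$ by its local model on each disk and adding the errors, we get
\[
 \int u_n\,\Delta\eta\ \ge\ -K\|\eta\|_{C^2}\big(\delta^{-2}\log(1/\delta)+n\delta^{1/2}\big)
\]
for some constant $K$. We choose $\delta=n^{-1/3}$. For an arbitrary smooth real $\eta$ we apply the inequality to $\|\eta\|_\infty\pm\eta$, and obtain $\int u_n\Delta\eta=O(\|\eta\|_{C^2}\,n^{5/6})$.

Let $\theta$ be a smooth probability density with compact support in $\C$. We can choose $\eta$ so that $\Delta\eta$ is $\theta$ minus the normalized spherical density. This gives
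\begin{equation}\label{mean}
 \int u_n\,\theta=c_n+O(n^{5/6}),
\end{equation}
uniformly over the translates of a fixed $\theta$ by vectors in a bounded set.

Take $\theta$ radial with small support. By the sub-mean value inequality, the sequences
\[
 v_{i,n}=n^{-5/6}(u_{i,n}-c_n),\qquad i=1,2,
\]
are locally uniformly bounded above on $\mathcal D$. Now fix, independently of $n$, one disk $B$ as in \eqref{model}. For the same reason
\[
 v_{0,n}=n^{-5/6}(\log|s_n^+|-c_n)
\]
is locally uniformly bounded above on $B$.

\subsection{Conclusion of the analysis}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{Ho}. If the proposition fails, then one of $v_{1,n}$ and $v_{2,n}$ tends to $-\infty$ locally uniformly along a subsequence. By the same alternative, each of the sequences $v_{0,n},v_{1,n},v_{2,n}$ tends to $-\infty$ on its whole domain once it does so on a small disk.

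On $B_+$ we have $v_{0,n}=v_{2,n}$. On a closed disk in $B_-$, formula \eqref{cross} gives
\[
 \big||s_n^+|-|\rho|\,e^{u_{1,n}}\big|\le e^{u_{2,n}-2ng}\le e^{c_n-\varepsilon n}
\]
for some $\varepsilon>0$ and all large $n$. So on that disk $v_{0,n}\to-\infty$ if and only if $v_{1,n}\to-\infty$. It follows that both $v_{1,n}$ and $v_{2,n}$ tend to $-\infty$ along the subsequence. This contradicts \eqref{mean} for $\theta$ supported in $\mathcal D$.
\end{proof}

\section{Proofs of Theorems \ref{thm:conv}, \ref{thm:div} and \ref{thm:ex}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:conv}}

Let $k\ge2$ be the degree of $\Phi$ in its last variable, and put
\[
 T_n(z)=Q_n(z)^{k+1}\,\Phi(z,R_n(z)).
\]
This is a polynomial of degree $O(n^2)$, divisible by $Q_n$. It is not zero, because the irreducible polynomial $\Phi$ has no root in $\C(z)$. Let $\varepsilon_n=\exp(-n^{1/12})$. We define $X$ as the set of points that are within distance $\varepsilon_n$ of $\{T_n=0\}$ for infinitely many $n$.

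In a fixed ball, the hypersurface $\{T_n=0\}$ has $(2d-2)$-dimensional volume $O(n^2)$. In a ball of radius $\varepsilon$ centered on it, its volume is at least a constant times $\varepsilon^{2d-2}$; see \cite{Ch} for both facts. So its $\varepsilon_n$-neighborhood in a fixed ball is covered by $O(n^2\varepsilon_n^{2-2d})$ balls of radius $2\varepsilon_n$. Since $\sum_nn^2\varepsilon_n^{\tau}<\infty$ for every $\tau>0$, the dimension of $X$ is at most $2d-2$.

Let $z\in\Omega\setminus X$, and take $p_n,q_n$ from \eqref{slice}. Then $1\in\mathcal D$. A zero $w$ of $q_nr_n$ near $1$ gives a zero $z/w$ of $T_n$. So there is $c>0$ such that, for large $n$, the function $q_nr_n$ has no zero in $|w-1|<c\varepsilon_n$.

Fix a closed disk in $\mathcal D$ centered at $1$. By Proposition~\ref{prop:line}, the mean of $u_{i,n}-c_n$ over this disk is $O(n^{5/6})$. Testing $\Delta u_{i,n}$ against a cutoff function shows that $q_n$ and $r_n$ have $O(n^{5/6})$ zeros in the disk. In Jensen's formula each zero contributes $O(\log(1/\varepsilon_n))$. Therefore
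\[
 u_{i,n}(1)=c_n+O(n^{11/12}),\qquad i=1,2 .
\]
Since $\log|f(z)-R_n(z)|=u_{2,n}(1)-u_{1,n}(1)-2nG(z)$, we obtain \eqref{rate}. \qed

\subsection{Proof of Theorem \ref{thm:div}}

The open set $U\cap\Omega'$ is not empty. By Proposition~\ref{prop:levi}(a) and (b), the function $-G$ is smooth but not plurisubharmonic on it. Hence there are a ball $B\Subset U\cap\Omega'$ and a vector $\xi$ such that $G$ has a strictly positive Laplacian on the disk $\ell\cap B$, for every complex line $\ell$ parallel to $\xi$ that meets $B$.

For almost every such line, no $Q_n$ vanishes identically on $\ell$. By Theorem~\ref{thm:conv} and Fubini's theorem, we may also assume that \eqref{rate} holds almost everywhere on $\ell\cap B$. We apply Lemma~\ref{lem:div} on this disk, with $e_n=f-R_n$ and $\gamma=2G$. The function $f$ is bounded on $B$, and the $Q_n$ have only countably many zeros on $\ell$. It follows that
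\begin{equation}\label{lines}
 E\cap\ell\ \text{ is not polar in }\ell .
\end{equation}

A plurisubharmonic function $u\not\equiv-\infty$ is locally integrable, so it is not identically $-\infty$ on almost every line parallel to $\xi$. Thus a pluripolar set meets almost every such line in a polar set, and by \eqref{lines} the set $E$ is not pluripolar.

Also by \eqref{lines}, the projection of $E$ along $\xi$ contains a set of positive measure in $\C^{d-1}$. So $E$ has dimension at least $2d-2$. As $E\subset X$, its dimension is exactly $2d-2$.

Finally, suppose that a subsequence converges to $f$ in capacity on $U$, and take a ball $B'\Subset B$. Along a further subsequence $\mathcal N$, the capacities of the sets $\{z\in B':|f-R_n|>1\}$ have a finite sum. The points that lie in infinitely many of these sets then form a pluripolar set. This contradicts what we have just proved, applied to $B'$ and $\mathcal N$. \qed

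\subsection{Proof of Theorem \ref{thm:ex}}

Suppose that $z\in\Omega'\cap\Omega_0$ and that $S_z$ is not a segment. Then the number $m$ of poles in \eqref{factor} is at least $3$, and $2\deg B_z\le m-2$. The vectors $(Y(a)/B_z(a))_a\in\C^m$ allowed by \eqref{velocity} form a subspace of dimension at most
\[
 2+\deg B_z\le\frac m2+1<m .
\]
This subspace contains $(1,\dots,1)$, and it depends only on $V_z/A_z$. Hence there are numbers $\lambda_j$, not all zero and depending only on $F_z$, such that
\begin{equation}\label{relation}
 \sum_j\lambda_j=0,\qquad\sum_j\lambda_j\,\partial_\xi a_j(z)=0\quad\text{for all }\xi\in\C^d .
\end{equation}
Note that $\partial_\xi a_0=0$, and that $\lambda_j\ne0$ for some $j\ge1$.

(a) We take $H=(1-z_1)(1-z_2)$, so that $a_1=z_1$, $a_2=z_2$, and
\[
 F_z(w)=w^{-\alpha-\beta}(w-z_1)^\alpha(w-z_2)^\beta .
\]
No branch of $F_z$ is meromorphic at $0$, $z_1$ or $z_2$, so these three points lie on $S_z$. If $\Omega_0$ is not empty, then $\Omega'\cap\Omega_0$ contains a point with $z_1/z_2\notin\mathbb R$. There $S_z$ is not a segment. Then \eqref{relation} gives $\lambda_1\xi_1+\lambda_2\xi_2=0$ for all $\xi$, which is impossible.

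(b) Almost every $D$ is square-free, and then we take $H=D$. If $\Omega_0$ is not empty, the open set $\Omega'\cap\Omega_0$ contains a non-zero point of $\mathbb Q(i)^d$. So it is enough to fix $z\ne0$ and to show that the polynomials $D$ with $z\in\Omega'\cap\Omega_0$ form a null set.

Choose $\xi$ not parallel to $z$, and put
\[
 D_0(t)=D(tz),\qquad D_1(t)=t\,(\partial_\xi D)(tz).
\]
The affine map $D\mapsto(D_0,D_1)$ is onto the pairs of polynomials of degree at most $N$ with $D_0(0)=1$ and $D_1(0)=0$. For almost every $D_0$ there are $N$ simple zeros $t_j$, and the points $a_j=1/t_j$ are not collinear, because $N\ge3$. The function $F_z(w)=D_0(1/w)^\alpha$ depends only on $D_0$. All the points $a_1,\dots,a_N$ lie on $S_z$, so $S_z$ is not a segment.

We have $\partial_\xi t_j=-D_1(t_j)/D_0'(t_j)$. So for fixed $D_0$, the vector $(\partial_\xi a_1,\dots,\partial_\xi a_N)$ is an invertible linear function of $D_1$. By \eqref{relation}, condition \eqref{velocity} confines $D_1$ to a hyperplane that depends only on $D_0$.

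The pairs $(D_0,D_1)$ that satisfy \eqref{velocity} form a Borel set. Indeed, $V_z$ depends continuously on $(a_1,\dots,a_N)$, by Lemma~\ref{lem:cont} for the function $\prod_j(1-z_j)^\alpha$ on $\C^N$. By Fubini's theorem this set has measure zero, and so does its preimage under $D\mapsto(D_0,D_1)$. \qed

\begin{remark}
Lemma~\ref{lem:div} does not apply on lines through the origin, where $G$ is harmonic and Stahl's theorem gives convergence in capacity. It is this harmonicity that makes the Levi form of $G$ vanish in the radial direction. Proposition~\ref{prop:levi}(b) then produces a transversal direction in which $G$ is strictly subharmonic, and the divergence is detected on lines in that direction.
\end{remark}

\end{document}
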